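\documentclass[letterpaper,10pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\ba}{\mathbf a}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Lower order terms in the count of elliptic curves\\ of bounded Faltings height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hortsch \cite{Hor} counted the elliptic curves over $\Q$ of exponential Faltings height less than $X$, with an error of $O(X^{1/2}(\log X)^3)$. We show that the true order of the error is $X^{1/3}$: it equals an explicit oscillating term of that size, plus $O(X^{29/114+\epsilon})$. We also find a third term, of order $X^{1/4}(\log X)^{1/2}$. What remains is $O(X^{1/6+\epsilon})$ in mean square, and the exponent $1/6$ is best possible.
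\end{abstract}

\section{Introduction}

Counting the elliptic curves $y^2=x^3+Ax+B$ of naive height less than $X$ amounts to counting lattice points in a rectangle. The answer is a constant times $X^{5/6}$, with error $O(X^{1/2})$ (see \cite{Bru}, and \cite{BM} for exact formulas). That error cannot be reduced, because the count jumps by about $X^{1/2}$ when a vertical side of the rectangle crosses an integer.

Let $N(X)$ be the corresponding count for $H_F=e^{12h_F}$, where $h_F$ is the Faltings height. The rectangle is now replaced by an unbounded region with transcendental boundary. By estimating the length of the relevant part of this boundary, Hortsch \cite{Hor} proved that
\begin{equation}\label{hortsch}
N(X)=12\sigma\zeta(10)^{-1}X^{5/6}+O(X^{1/2}(\log X)^3),
\end{equation}
where $\sigma\approx29089$ is the area of the region for $X=1$. We know of no later improvement of this error term.

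Here we prove that the error in \eqref{hortsch} is $O(X^{1/3})$, and that this is optimal. More precisely,
\[N(X)=12\sigma\zeta(10)^{-1}X^{5/6}+X^{1/3}\Phi(X^{1/3})+X^{1/4}\Lambda(X)+\E(X),\]
where $\Phi$ is a nonzero almost periodic function, $\Lambda(X)$ is asymptotic to a positive multiple of $\sqrt{\log X}$, and $\E(X)$ has exponent exactly $1/6$ in mean square. The second term comes from the two boundary points with vertical tangent, both of which have $j=1728$. The third comes from the cusps of the region, which follow the cubic $4A^3+27B^2=0$ and contain more lattice points than their area predicts.

Oscillating terms attached to special boundary points are familiar for dilates of a domain with points of zero curvature \cite{Ran,Kra}. In our problem they are caused by the unequal scaling of $A$ and $B$. Mean square and $\Omega$-estimates for fractional part sums under equal scaling are given by Nowak \cite{Now}. In the cusps we build on the classical fact that Poisson summation turns the phase $n^{3/2}$ into a cubic polynomial; see Elkies \cite{Elk} for another use of the special nature of this curve. The exponent $29/114$ relies on an exponential sum estimate of Robert and Sargos \cite{RS}.

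\section{The Faltings height and the main theorems}

We normalize as in \cite{Hor}, following Silverman \cite{Sil}. If $E(\mathbb C)\cong\mathbb C/(\Z+\tau\Z)$, then
\[H_F(E)=\frac{|\Delta_E^{min}|}{|\Delta(\tau)|(\Im\tau)^6},\qquad \Delta(\tau)=(2\pi)^{12}q\prod_{n\ge1}(1-q^n)^{24},\quad q=e(\tau),\]
where $e(x)=e^{2\pi ix}$. Equivalently, $H_F(E)^{-1/6}$ is the covolume of the period lattice of a minimal model. Let $N(X)$ be the number of isomorphism classes of $E/\Q$ with $H_F(E)<X$.

To describe the second term, put
\[u_0=\frac{\pi^2}{9}E_4(i)=\frac{\Gamma(1/4)^8}{192\pi^4}=1.596\ldots,\qquad \kappa=3\pi^2u_0,\qquad \gamma_\pm=\Big(\frac{18u_0^3}{5u_0\mp1}\Big)^{1/2}.\]
Let $Z(x)=\Gamma(3/2)\sum_{m\ne0}(2\pi im)^{-3/2}e(mx)$; on $(0,1]$ this is the Hurwitz zeta function $\zeta(-1/2,x)$. Define
\[\Phi_0(x)=\frac{4\pi^2}{\sqrt3}\sum_\alpha\big(\gamma_-Z(\alpha+\kappa x)-\gamma_+Z(\alpha-\kappa x)\big),\qquad \Phi(x)=\sum_{d\ge1}\frac{\mu(d)}{d^4}\Phi_0\Big(\frac x{d^4}\Big),\]
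where $48\alpha$ runs through the list
\begin{equation}\label{list}
0,\ 0,\ 16,\ 16,\ 16,\ 16,\ 1,\ 1,\ 25,\ 25,\ 9,\ 33.
\end{equation}
Write $L(\Delta,s)=1-24\cdot2^{-s}+252\cdot3^{-s}-\cdots$ for Ramanujan's $L$-function.

\begin{theorem}\label{main}
Let $\sigma=120\pi^5L(\Delta,6)$. For every $\epsilon>0$ and all $X\ge2$,
\[N(X)=12\sigma\zeta(10)^{-1}X^{5/6}+X^{1/3}\Phi(X^{1/3})+O_\epsilon(X^{29/114+\epsilon}).\]
\end{theorem}

\begin{cor}\label{sharp}
We have $N(X)=12\sigma\zeta(10)^{-1}X^{5/6}+O(X^{1/3})$. After division by $X^{1/3}$, the error has upper limit $\sup\Phi>0$ and lower limit $\inf\Phi<0$.
\end{cor}

For the third term, put
\[b(k)=\sum_{nm^2=k}\Big(1+\cos\frac{\pi n}2\Big)\sum_{r\in(\Z/m\Z)^\times}\cos\frac{2\pi nr^3}m,\qquad \Upsilon(z)=\int_1^\infty\sqrt t\,\sin(zt^3e^{-6t})\,dt,\]
where $m,n\ge1$, and define
\[\Lambda_0(X)=24\sqrt{3\pi}\sum_{k\ge1}\frac{b(k)}{k^{3/2}}\Upsilon(3456\pi^4kX^{1/2}),\qquad \Lambda(X)=\sum_{d\ge1}\frac{\mu(d)}{d^3}\Lambda_0\Big(\frac X{d^{12}}\Big).\]

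\begin{theorem}\label{third}
The constant $\mathfrak b=\sum_{k\ge1}b(k)k^{-3/2}$ is positive, and for $X\ge2$,
\[\Lambda(X)=\pi^{3/2}\zeta(3)^{-1}\mathfrak b\sqrt{\log X}+O(1).\]
The remainder $\E(X)=N(X)-12\sigma\zeta(10)^{-1}X^{5/6}-X^{1/3}\Phi(X^{1/3})-X^{1/4}\Lambda(X)$ satisfies
\[\Big(\frac1X\int_X^{2X}\E(x)^2\,dx\Big)^{1/2}\ll_\epsilon X^{1/6+\epsilon},\]
and this is false if $1/6$ is replaced by any smaller number.
\end{theorem}

In particular, the exponent $29/114=0.2543\ldots$ of Theorem~\ref{main} cannot be lowered below $1/4$. By Chebyshev's inequality, the error in Theorem~\ref{main} is asymptotic to $X^{1/4}\Lambda(X)$ outside a set of $X$ of density zero. We expect that no exceptional set is needed, but have not proved this.

\section{The lattice and the region}\label{region}

For real $A,B$ with $\Delta_{A,B}=-16(4A^3+27B^2)\ne0$, let $H(A,B)^{-1/6}$ be the covolume of the period lattice of $dx/2y$ on $y^2=p(x)=x^3+Ax+B$. Then $H(d^4A,d^6B)=d^{12}H(A,B)$. Let $\mathcal R_X$ be the region $H(A,B)<X$.

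Without changing $c_4$ and $c_6$, every integral Weierstrass equation can be reduced to one with $a_1,a_3\in\{0,1\}$ and $a_2\in\{-1,0,1\}$. For each of these twelve triples $\ba$, put
\[\rho=\frac{a_1+4a_2}{12},\qquad \xi=\frac{a_1a_3}2,\qquad \beta=\frac{a_3}4,\qquad \alpha=3\rho^2-\xi.\]
Completing the square and the cube identifies the equations of type $\ba$ with
\[\mathcal L_\ba=\{(A,B)\in\R^2 : p'(\rho)\in\xi+\Z,\ p(\rho)\in\beta+\Z\}.\]
With $n=-A$ and $\theta(n)=\rho^3-\rho n-\beta$, these conditions read $n\in\alpha+\Z$ and $B+\theta(n)\in\Z$. The residues of $48\alpha$ modulo $48$ are those in \eqref{list}. The sets $\mathcal L_\ba$ are disjoint: the congruence $864B\equiv12\rho\pmod{12}$ determines $a_1,a_2$, and then $p(\rho)$ determines $a_3$.

Let $N^*(X)$ count the points of $\bigcup_\ba\mathcal L_\ba$ in $\mathcal R_X$. If $(A,B)$ comes from a minimal model of $E$, then the integral models of $E$ give exactly the points $(d^4A,d^6B)$ with $d\ge1$. Hence
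\begin{equation}\label{mob}
N^*(X)=\sum_{d\ge1}N(X/d^{12}).
\end{equation}
Both sides vanish for small $X$, since $|\Delta(\tau)|(\Im\tau)^6$ is bounded.

A lattice stable under conjugation is uniquely $\omega(\Z+\tau\Z)$, with $\omega>0$ and with $\tau=iy$ or $\tau=\frac12+iy$, $y>0$. In terms of the normalized Eisenstein series, set
\[t=\pi y/3,\qquad P=tE_2(\tau)-1,\qquad Q=t^2E_4(\tau),\qquad R=t^3E_6(\tau),\qquad \delta=Q^3-R^2.\]
On the two lines we have $q=\pm e^{-6t}$ and $\pm\delta>0$, respectively. The formulas $-48A=(2\pi/\omega)^4E_4$ and $-864B=(2\pi/\omega)^6E_6$ become
\begin{equation}\label{param}
(A,B)=(-3r^2Q,-2r^3R),\qquad r=\pi H(A,B)^{1/6}.
\end{equation}
With $D=t\,d/dt$, Ramanujan's differential equations are
\begin{equation}\label{ram}
DP=\tfrac12(1+Q-P^2),\qquad DQ=2(R-PQ),\qquad DR=3(Q^2-PR).
\end{equation}

\begin{lemma}\label{area}
The area of $\mathcal R_X$ is $120\pi^5L(\Delta,6)X^{5/6}$.
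\end{lemma}

\begin{proof}
By scaling we may take $X=1$. By \eqref{ram}, the Jacobian of \eqref{param} in $(r,t)$ has absolute value $36r^4|\delta|/t$. The sum of $|\delta|$ over the two lines is $2\cdot1728t^6\sum_{n\text{ odd}}\tau_ne^{-6nt}$, where $\tau_n$ are the coefficients of $L(\Delta,s)$. Removing the Euler factor at $2$ multiplies $L(\Delta,6)$ by $1+24\cdot2^{-6}+2^{-1}=15/8$. So the area is
\[\frac{36\pi^5}5\cdot2\cdot1728\cdot\frac{\Gamma(6)}{6^6}\cdot\frac{15}8L(\Delta,6)=120\pi^5L(\Delta,6).\qedhere\]
\end{proof}

\section{The shape of the boundary}

We call $\{iy:y\ge1\}$ the $+$ branch and $\{\frac12+iy:y\ge\frac12\}$ the $-$ branch. The reflections $y\mapsto1/y$ and $y\mapsto1/(4y)$ of the two lines send $(Q,R)$ to $(Q,-R)$. At the endpoint of the $\pm$ branch, $(P,Q,R)=(0,\pm u_0,0)$, and elsewhere on it $R>0$. The only zero of $Q$ on the branches is $\tau=(1+i\sqrt3)/2$, where also $P=0$. Put $C=R-PQ$ and $W=Q-P^2$. From \eqref{ram},
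\begin{equation}\label{ram2}
DC=\tfrac12Q(5W-1)-5PC,\qquad DW=2C-P(1+W),\qquad D\delta=-6P\delta.
\end{equation}

\begin{lemma}\label{graph}
In the interior of each branch $C>0$, so that $R=g_\pm(Q)$ with $g_\pm$ real analytic on $(\pm u_0,\infty)$. The function $g_\pm(u)/\sqrt{u\mp u_0}$ is analytic at $\pm u_0$, with value $\gamma_\pm$. As $u\to\infty$,
\begin{equation}\label{cusp}
g_\pm(u)=u^{3/2}\mp864u^{3/2}e^{-6\sqrt u}\big(1+O(\sqrt u\,e^{-6\sqrt u})\big),
\end{equation}
and each derivative of the $O$-term with respect to $\sqrt u$ obeys the same bound.
\end{lemma}

\begin{proof}
On the $+$ branch every term of $Q=t^2+240\sum\sigma_3(n)t^2e^{-6nt}$ is strictly convex in $t$, and $DQ=0$ at the endpoint. So $C>0$ afterwards.

At a critical point of $Q$ on the $-$ branch, $Q^2W=\delta<0$. Thus $D^2Q=Q(5W-1)$ is nonzero, with the sign of $-Q$. Where $Q<0$ all critical points are therefore strict minima, so the endpoint is the only one. Where $Q>0$ they are all strict maxima, so there are none, as $Q\to\infty$.

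At an endpoint $t_\pm$, the function $Q$ is even and $R$ is odd in $\log(t/t_\pm)$, with $D^2Q=u_0(5u_0\mp1)$ and $DR=3u_0^2$. This gives the second claim. Finally, $\sqrt Q=t(1+O(|e^{-6t}|))$ and $Q^{3/2}-R=\pm864t^3e^{-6t}(1+O(|e^{-6t}|))$ for large $\Re t$ and $|\Im t|\le1$. Inverting the first relation and using Cauchy's estimates gives the last claim.
\end{proof}

From now on we write
\[T=\pi X^{1/6},\qquad n=-A,\qquad u=\frac n{3T^2},\qquad f_\pm(n,T)=2T^3g_\pm(u).\]
By \eqref{param}, the set $H=X$ consists of the curves $|B|=f_\pm(n,T)$. On a vertical line, $H$ tends to $0$ at the cubic $\Delta_{A,B}=0$ and to $\infty$ with $|B|$. Also, for $A\ne0$, we have $H(A,0)<X$ exactly when $|u|<u_0$. So the union of $\mathcal R_X$ with the cubic is given by
\begin{equation}\label{slices}
|B|<f_-\quad(-u_0<u<u_0),\qquad\qquad f_+<|B|<f_-\quad(u\ge u_0).
\end{equation}

We omit the subscript $\pm$ when a statement holds for both branches. Put $s=\frac23g'$ and $h=g-us$, so that
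\begin{equation}\label{partials}
\partial_nf=Ts(u),\qquad \partial_Tf=6T^2h(u).
\end{equation}
At $u=Q$, equations \eqref{ram} give $s=(Q^2-PR)/C$, $h=-\delta/C\ne0$ and $P=(u^2-sg)/h$. Our pointwise estimate requires control of the zeros of $g'''$, and our mean square estimates require control of those of $h'$.

\begin{lemma}\label{gzeros}
The function $g'''$ has finitely many zeros. Each has order at most $7$, and order at most $3$ if $g''$ vanishes there too.
\end{lemma}

\begin{proof}
Finiteness follows from analyticity and the behavior at both ends in Lemma~\ref{graph}. Substituting $P=(u^2-sg)/h$ and $D=-2(\delta/h)\,d/du$ in the first equation of \eqref{ram} gives
\begin{equation}\label{ode}
4\delta^2s'-\delta\big((5s^2-7u)h+2s(u^2-sg)\big)+h^3=0,\qquad \delta=u^3-g^2.
\end{equation}
Suppose that $g'''$ vanishes to order $r$ at $u_*$. In the left side of \eqref{ode}, replace $g$ by its Taylor polynomial $\tilde g$ of degree at most $2$ at $u_*$, changing $s,h,\delta$ accordingly. The result is a polynomial $\Pi$ that vanishes to order at least $r+1$ at $u_*$.

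If $\tilde g=\gamma u^2+\cdots$ with $\gamma\ne0$, the leading term of $\Pi$ is $-\frac{32}{27}\gamma^5u^8$, so $r\le7$. If $\tilde g$ is constant, then $\tilde g>0$ and $\Pi$ has degree $4$, so $r\le3$. Otherwise $s$ is a nonzero constant. For a suitable $a$ we can then write $u=s^2(a+x)$, $\tilde g=s^3(a+\frac32x)$ and $h=s^3x/2$. Now $\Pi$ has degree $5$, and
\[\Pi\equiv-s^{11}(a-1)^2\big(2a^3+\tfrac{13}2a^2x+6ax^2\big)\pmod{x^3}.\]
The point $u_*$ corresponds to some $x_*\ne0$, because $h(u_*)\ne0$. The lowest coefficients of a nonzero multiple of $(x-x_*)^5$ are nonzero and satisfy $c_1^2/(c_0c_2)=5/2$. For $\Pi$ this ratio would be $169/48$. Hence $r+1\le4$.
\end{proof}

\begin{lemma}\label{hzeros}
The function $h_+$ increases from $-\infty$ to $0$, and $h_+'$ has no zeros. The function $h_-'$ has exactly two zeros, $0$ and some $u_1>0$, and both are simple. Thus $h_-$ decreases from $\infty$ to $h_0=h_-(0)>0$, increases up to $u_1$, and then decreases to $0$.
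\end{lemma}

\begin{proof}
The limits follow from Lemma~\ref{graph}. By \eqref{ram2}, $h'=hF/(4C^2)$, where
\[F=Q(1-5W)-2PC,\qquad DF=C(1-21W)+6PQ.\]
On the $+$ branch, $dP/dt=1+24\sum\sigma_1(n)(6nt-1)e^{-6nt}>1$. So $P>0$ and $W=2DP-1>1$, which give $F<0$.

Consider the interior of the $-$ branch. At a zero of $F$ with $Q\le0$ we have $W\le0$, hence $P\le0$, hence $DF>0$. So there is only one such zero, namely $Q=0$, and it is simple.

For $Q\ge0$ we have $t\ge\pi/(2\sqrt3)$, so $x=e^{-6t}<1/200$. In each of
\[\frac{d^2P}{dt^2}=144\sum_{n\ge1}(-1)^{n-1}n\sigma_1(n)(6nt-2)x^n,\qquad E_6-1=504\sum_{n\ge1}(-1)^{n-1}\sigma_5(n)x^n\]
the first term outweighs all the others together. Hence $D^2P>DP$ and $R>t^3>0.74$. At $Q=0$ we have $P=W=0$ and $DP=\frac12$. It follows that $W=2DP-1$ increases to infinity, and that $W>2P>0$ for $Q>0$. In particular $F<0$ once $W\ge\frac15$.

On the interval where $0\le W\le\frac15$ we have $P\le0.1$, $Q\le0.21$ and $C>0.7$. So $DW>1.8C$, $|DC|\le0.65C$ and $D(PQ)\le0.38C$, and therefore
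\[D^2F=(1-21W)DC-21C\,DW+6D(PQ)\le C(2.08-37.8C+2.28)<0.\]
On this interval $F$ is thus strictly concave in $\log t$. It starts at $0$ with positive slope and ends negative, so it has exactly one further zero, which is simple.
\end{proof}

\section{Counting along vertical lines}

Let $T_0$ be large, $L=\log T_0$, and $T\in[T_0,2T_0]$. Fix a nonnegative $\varphi\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\varphi(x-j)=1$. For $j\ge2$ put $\chi_j(u)=\varphi(\sqrt u-j)$, taken to be $0$ for $u\le0$. Let
\[J=\lceil2L\rceil,\qquad \chi=1-\sum_{j>J}\chi_j.\]
Let $\psi(x)=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$. At integers we let $\psi$ be $\frac12$ or $-\frac12$, as the inequalities in \eqref{slices} require; none of our estimates depends on the choice. Define
\[\Sigma(T)=\sum_\ba\sum_\pm\sum_{\varsigma\in\{1,-1\}}\pm\varsigma\sum_{\substack{n\in\alpha+\Z\\u>\pm u_0}}\chi(u)\,\psi\big(\theta(n)+\varsigma f_\pm(n,T)\big).\]

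\begin{prop}\label{exact}
We have
\[N^*(X)=12\sigma X^{5/6}+X^{1/3}\Phi_0(X^{1/3})+\Sigma(T)-\Sigma_0(T)+O(1),\]
where the supremum and total variation of $\Sigma_0$ on $[T_0,2T_0]$ are $O(T_0L)$.
\end{prop}

\begin{proof}
By \eqref{cusp}, a point of \eqref{slices} with $u\ge J^2$ has $|\Delta_{A,B}|\ll T^6u^3e^{-6\sqrt u}=o(1)$. Since $\Delta_{A,B}$ is an integer on $\mathcal L_\ba$, every point counted by $N^*(X)$ has $\chi(u)=1$. (This truncation is due to Hortsch.) So $N^*(X)$ is the $\chi$-weighted number of lattice points in \eqref{slices}, minus the weighted number $\Sigma_0(T)$ of those on the cubic. At the latter points $48n$ is a perfect square, so only $O(T_0L)$ of them occur. This gives the bounds for $\Sigma_0$.

The number of $B\in-\theta+\Z$ between $-f$ and $f$ is $2f-\psi(\theta+f)+\psi(\theta-f)$. The terms involving $\psi$ add up to $\Sigma(T)+O(1)$. In the other terms $\chi$ can be removed at a cost of $O(1)$, by \eqref{cusp}. Extend $g_\pm$ by zero, and put $G=g_--g_+$ and $M=3T^2$. By Poisson summation, these other terms are
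\[4T^3\sum_\alpha\sum_{n\in\alpha+\Z}G(n/M)=4T^3M\sum_\alpha\sum_{m\in\Z}e(m\alpha)\widehat G(mM).\]
The terms with $m=0$ give twelve times the area in Lemma~\ref{area}. By Lemma~\ref{graph}, $G$ is smooth apart from two square root singularities, and it decays rapidly together with its derivatives. Therefore
\[\widehat G(x)=\Gamma(3/2)(2\pi ix)^{-3/2}\big(\gamma_-e(u_0x)-\gamma_+e(-u_0x)\big)+O(|x|^{-5/2}).\]
Since $u_0M=\kappa X^{1/3}$, the terms with $m\ne0$ give $X^{1/3}\Phi_0(X^{1/3})+O(1)$.
\end{proof}

We use Vaaler's approximation \cite{Vaa}. For each integer $K\ge1$ there are $\vartheta_k=1+O(|k|/K)$ such that
\begin{equation}\label{vaaler}
\Big|\psi(x)+\sum_{0<|k|\le K}\frac{\vartheta_k}{2\pi ik}e(kx)\Big|\le\frac1{2K+2}\sum_{|k|\le K}\Big(1-\frac{|k|}{K+1}\Big)e(kx).
\end{equation}
Let $F$ be a smooth real function on an interval of length at most $M$, where $M\ge1$, and let $\lambda>0$ be small. If $|F''|\asymp\lambda$, van der Corput's theorem \cite[Ch.~2]{Kra} states that
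\begin{equation}\label{vdc}
\sum_n\psi(F(n))\ll M\lambda^{1/3}+\lambda^{-1/2}.
\end{equation}
If instead $|F'''|\asymp\lambda$, the theorem of Robert and Sargos \cite{RS} states that
\[\frac1{K'}\sum_{K'<k\le2K'}\Big|\sum_ne\Big(\frac k{K'}F(n)\Big)\Big|\ll_\epsilon M^\epsilon\big(M\lambda^{1/6}K'^{-1/9}+M\lambda^{1/5}+M^{3/4}+\lambda^{-1/3}\big).\]
Applying this to $K'F$ in each dyadic range of \eqref{vaaler}, with $K=\lfloor\lambda^{-3/19}\rfloor$, gives
\begin{equation}\label{rs}
\sum_n\psi(F(n))\ll_\epsilon(M/\lambda)^\epsilon\big(M\lambda^{3/19}+M^{3/4}+\lambda^{-1/3}\big).
\end{equation}

\begin{prop}\label{pointwise}
We have $\Sigma(T)\ll_\epsilon T^{29/19+\epsilon}$.
\end{prop}

\begin{proof}
Remove $\chi$ by partial summation. As $\theta$ is linear, the third derivative of the argument of $\psi$ has size $T^{-3}|g'''(u)|$. For large $u$ we have $|g'''|\asymp u^{-3/2}$, and throughout $u\ll L^2$. So \eqref{rs}, on dyadic intervals, handles everything outside small fixed neighborhoods of the endpoint and of the zeros of $g'''$. We divide these neighborhoods dyadically according to the distance $\eta$ from the point in question. Each piece has $O(\eta T^2)$ terms.

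Near the endpoint, the range $\eta\le T^{-1/2}$ contributes $O(T^{3/2})$ trivially. For larger $\eta$ we have $\lambda\asymp T^{-3}\eta^{-5/2}$, and \eqref{rs} is $\ll T^\epsilon(T^{29/19}\eta^{23/38}+T^{3/2})$.

Near a zero of order $r$ we have $\lambda\asymp T^{-3}\eta^r$, and \eqref{rs} is acceptable as long as $\eta^r\ge T^{-3/2}$. If $r\le3$, this leaves $O(T^{3/2})$ terms. Otherwise $r\le7$ and $g''\ne0$, by Lemma~\ref{gzeros}. It then remains to treat $\eta\le T^{-1/6}$, where \eqref{vdc} with $\lambda\asymp T^{-1}$ gives $O(T^{3/2})$.
\end{proof}

This is our only use of \cite{RS}. The classical third derivative test would give $T^{11/7+\epsilon}$ here, which is already enough for Corollary~\ref{sharp}.

\section{Exponential sums along the cubic}

Parametrize the cubic by $(A,B)=(-3v^2,2v^3)$, so that $p(x)=p_v(x)=(x-v)^2(x+2v)$. For $k\ge1$ and $l\in\Z$ put
\[\Psi(l)=\frac{l^3}{k^2}+\frac{a_2l^2}k+\frac{(a_1l+a_3k)^2}{4k}.\]
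Taylor's formula gives
\begin{equation}\label{taylor}
k(p_v(\rho)-\beta)+l(p_v'(\rho)-\xi)=kp_v(\rho+l/k)-\Psi(l).
\end{equation}
Since $\Psi(l+2k)\equiv\Psi(l)+6l^2/k\pmod1$, the function $e(-\Psi(l))$ has period $2k^2$. Its Fourier coefficients are
\[\Sg_\ba(k,a)=\frac1{2k^2}\sum_{l\bmod2k^2}e\Big(-\Psi(l)-\frac{al}{2k^2}\Big).\]
Write $\Sg_\ba(k)=\Sg_\ba(k,0)$. The same congruence shows that a class of $l$ modulo $2k$ contributes only if $6l^2+a\equiv0\pmod k$. This has $O(k^\epsilon(a,k)^{1/2})$ solutions modulo $k$. For $a=0$ it has $O(m)$ solutions, where $m^2$ is the largest square dividing $k$. Hence, for $x>0$,
\begin{equation}\label{complete}
\sum_{0<|a|\le x}|\Sg_\ba(k,a)|^2\ll_\epsilon xk^{-2+\epsilon},\qquad \sum_{k\le x}k\,|\Sg_\ba(k)|\ll_\epsilon x^{1+\epsilon}.
\end{equation}

\begin{lemma}\label{series}
We have $\Re\sum_\ba\Sg_\ba(k)=6b(k)/k$. The series $\mathfrak b$ converges absolutely, and $\mathfrak b>0$.
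\end{lemma}

\begin{proof}
Allow $a_2$ to be any integer. Modulo $1$, replacing $l$ by $l+k$ has the same effect on $\Psi$ as replacing $(a_2,a_3)$ by $(a_2+3,a_3+a_1)$, and only the parity of $a_3$ matters. So $\sum_{a_1,a_3}\Sg_\ba(k)$ has period $3$ in $a_2$. The sum over $a_2\in\{-1,0,1\}$ is therefore three times the average over $a_2$ modulo $3k$, and this average selects the $l$ with $k\mid l^2$.

Such $l$ are uniquely given by $k=nm^2$ and $l=nmr$ with $(r,m)=1$. For them, $\Psi(l)\equiv nr^3/m+n(a_1r+a_3m)^2/4$. Exactly two of $0,r,m,r+m$ are odd, and each class of $r$ modulo $m$ accounts for a proportion $1/k$ of all $l$. Thus
\[\sum_\ba\Sg_\ba(k)=\frac3k\sum_{nm^2=k}\big(2+2e(-n/4)\big)\sum_{r\in(\Z/m\Z)^\times}e(-nr^3/m).\]
The inner sum is real, which proves the first claim. Finally,
\[\mathfrak b=\sum_{n\ge1}\frac{1+\cos(\pi n/2)}{n^{3/2}}\sum_{m\ge1}\frac1{m^3}\sum_{r\in(\Z/m\Z)^\times}\cos\frac{2\pi nr^3}m\]
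converges absolutely, and the sum over $m$ is at least $1-\sum_{m\ge2}m^{-2}>0$.
\end{proof}

\begin{lemma}\label{poisson}
Fix $\ba$ and a sign $\varsigma$. Let $1\le k\le T_0$, $T_0\le Y\le JT_0$ and $T_0^{-1}\le\Xi\le2T_0$. There is a function $c(v)$ with $\int|c|^2\ll_\epsilon T_0^{2+\epsilon}\Xi$ and the following property. For every smooth $G$ supported in $Y\le\varsigma v\le4Y$, with $G^{(r)}\ll_r\Xi^r$ for all $r\ge0$,
\begin{multline*}
\sum_{3v^2\in\alpha+\Z}G(v)\,e\big(k\theta(3v^2)+2kv^3\big)\\
=\Sg_\ba(k)e(\varsigma/8)\int G(v)\sqrt{6k|v|}\,dv+\int G(v)c(v)\,dv+O_\epsilon(T_0^\epsilon).
\end{multline*}
\end{lemma}

\begin{proof}
We take $\epsilon$ small and rescale it at the end. A quantity is negligible if it is $O(T_0^{-r})$ for every $r$. By Poisson summation in $n=3v^2$ and \eqref{taylor}, the sum equals
\[\sum_{l\in\Z}e(-\Psi(l))\int6|v|G(v)\,e(kp_v(x))\,dv,\qquad x=\rho+l/k.\]
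Put $\varrho=T_0^\epsilon\big(\Xi/(kY)+(kY)^{-1/2}\big)$, so that
\begin{equation}\label{rho}
\varrho\ll T_0^\epsilon,\qquad k\varrho^2\ll T_0^{2\epsilon}\min(1/k,\Xi).
\end{equation}
Fix $V\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. We have $\partial_vp_v(x)=-6v(x-v)$. Where $|x-v|\ge\varrho$, each integration by parts in $v$ therefore gains a factor
\[\frac{\Xi}{kY|x-v|}+\frac1{kY|x-v|^2}\ll\frac{T_0^{-\epsilon}\varrho}{|x-v|}.\]
So we may insert $V((x-v)/\varrho)$ in the integrals, with negligible total error.

Now apply Poisson summation to $l$ in classes modulo $2k^2$, and substitute $x=v+z$. Since $p_v(v+z)=3vz^2+z^3$, we obtain
\[k\sum_{a\in\Z}\Sg_\ba(k,a)\,e\Big(-\frac{a\rho}{2k}\Big)\int6|v|G(v)I_a(v)\,dv,\]
where
\[I_a(v)=\int V(z/\varrho)\,e\Big(\Big(3kz^2+\frac a{2k}\Big)v+kz^3+\frac{az}{2k}\Big)dz.\]
The phase is linear in $v$, with frequency $a/(2k)+O(k\varrho^2)$. By \eqref{rho} and the bounds on $G^{(r)}$, the terms with $|a|>T_0^{3\epsilon}k\Xi$ are negligible.

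Fix $V_1\in C_c^\infty(\frac12,5)$ equal to $1$ on $[1,4]$, and define
\[c(v)=6k|v|V_1(\varsigma v/Y)\sum_{0<|a|\le T_0^{3\epsilon}k\Xi}\Sg_\ba(k,a)\,e\Big(-\frac{a\rho}{2k}\Big)I_a(v).\]
This does not depend on $G$. On its support $I_a(v)\ll(kY)^{-1/2}$, by the second derivative test. When we expand $\int|c|^2$, a pair with $|a-a'|>T_0^{3\epsilon}$ involves only frequencies of size $\gg T_0^{3\epsilon}/k\ge T_0^{3\epsilon}/Y$, by \eqref{rho}, and so is negligible. Thus \eqref{complete} gives
\[\int|c|^2\ll T_0^{3\epsilon}\cdot k^2Y^3(kY)^{-1}\cdot T_0^{3\epsilon}k\Xi\cdot k^{-2+\epsilon}\ll T_0^{7\epsilon}Y^2\Xi.\]

It remains to evaluate the term $a=0$. Integration by parts lets us restrict $I_0(v)$ smoothly to $|z|\ll T_0^\epsilon(kY)^{-1/2}$. Dropping $kz^3$ from the phase then costs $O(T_0^{4\epsilon}k^{-1}Y^{-2})$. Up to a negligible error, what is left is the Fresnel integral $e(\varsigma/8)(6k|v|)^{-1/2}$. This gives the stated main term, with error $O(T_0^{4\epsilon})$.
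\end{proof}

\section{Bounding the mean square}

For functions of $T$, write $\langle F_1,F_2\rangle=T_0^{-1}\int_{T_0}^{2T_0}F_1\overline{F_2}\,dT$, and let $\|\cdot\|$ be the associated norm. Say that an interval $I$ has \emph{slope} $\lambda$ if $|h'|\asymp\lambda$ on $I$ and $h'$ has variation $O(\lambda)$ there. A \emph{weight} on $I$ is a function supported on $I$ with supremum and variation $O(1)$.

\begin{lemma}\label{orth}
Let $I\subset(\pm u_0,(J+1)^2]$ have slope $\lambda$, let $\nu,\nu'$ be weights on $I$, and let $k\ne0$. For real $n\ne n'$, with $u'=n'/(3T^2)$,
\begin{equation}\label{kernel}
\big\langle\nu(u)e(kf(n,T)),\ \nu'(u')e(kf(n',T))\big\rangle\ll\frac1{|k|\lambda T_0|n-n'|}.
\end{equation}
Consequently, for bounded coefficients $c_n$ independent of $T$,
\begin{equation}\label{direct}
\Big\|\sum_{48n\in\Z}c_n\nu(u)e(kf(n,T))\Big\|^2\ll1+|I|T_0^2+\frac{T_0L^3}{|k|\lambda}.
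\end{equation}
\end{lemma}

\begin{proof}
The $T$ with $u,u'\in I$ form an interval. By \eqref{partials}, the derivative of the phase there is $2k(n-n')\int_0^1h'(u'+x(u-u'))\,dx$. The integral has size $\asymp\lambda$. It has variation $O(\lambda)$, because each point $u'+x(u-u')$ moves monotonically with $T$. One integration by parts gives \eqref{kernel}. In \eqref{direct}, the diagonal gives the first two terms. Since $|n|\ll T_0^2L^2$, summing \eqref{kernel} gives the third.
\end{proof}

Fix $\ba$, $\varsigma$ and a branch. For $k\ge1$ let
\begin{align*}
S_k&=\sum_{n\in\alpha+\Z,\ u>\pm u_0}\chi(u)\,e\big(k\theta(n)+k\varsigma f_\pm(n,T)\big),\\
M_k&=\Sg_\ba(k)e(\varsigma/8)\int_T^\infty\chi(v^2/T^2)\sqrt{6kv}\;e(\mp k\varsigma w(v))\,dv,\qquad w(v)=1728v^3e^{-6v/T}.
\end{align*}

\begin{lemma}\label{Sk}
For $1\le k\le T_0$ we have $\|S_k-M_k\|\ll_\epsilon T_0^{1+\epsilon}$.
\end{lemma}

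\begin{proof}
Let $j_0$ be a large constant. Split $\chi$ into the pieces $\chi_j$ with $j_0\le j\le J$, and one piece supported in $u\le j_0^2$.

From the last piece of $S_k$, discard the $O(T_0)$ terms with $u$ within $1/T_0$ of the endpoint or of a zero of $h'$. By Lemmas~\ref{graph} and \ref{hzeros}, the remaining range splits into $O(L)$ intervals of slope $\gg1/T_0$. So \eqref{direct} gives the required bound. The corresponding piece of $M_k$ is $O(1)$, since $|w'|\asymp T_0^2$ there.

Now consider $\chi_j$, and put $\lambda=j^3e^{-6j}$. By \eqref{cusp}, the interval $[(j-1)^2,(j+1)^2]$ has slope $\lambda$. For $v>0$ write $f_\pm(3v^2,T)=2v^3\mp w_\pm(v)$. On the support of $\chi_j(v^2/T^2)$,
\[|w_\pm'|\asymp\lambda T_0^2,\qquad w_\pm^{(r)}\ll_r\lambda T_0^{3-r},\qquad w_\pm-w\ll\lambda^2T_0^3,\]
and the first two estimates also hold for $w$. By the first derivative test, the $j$th piece of $M_k$ is $\ll(kT_0L)^{1/2}(k\lambda T_0^2)^{-1}$. If $k\lambda\ge1/T_0$ this is acceptable, and \eqref{direct} bounds the $j$th piece of $S_k$.

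Suppose that $k\lambda<1/T_0$. Replacing $w$ by $w_\pm$ changes the $j$th piece of $M_k$ by
\[\ll(kT_0L)^{1/2}\,T_0\min\big((k\lambda T_0^3)^{-1},\,k\lambda^2T_0^3\big)\le(kT_0L)^{1/2}\,T_0\,(kT_0^3)^{-1/3}\ll T_0.\]
Apply Lemma~\ref{poisson} with $Y=(j-1)T_0$, $\Xi=T_0^{-1}+k\lambda T_0^2$ and
\[G_T(v)=\chi_j(v^2/T^2)\,e(\mp k\varsigma w_\pm(|v|))\qquad(\varsigma v>0).\]
The $j$th piece of $S_k-M_k$ becomes $\int G_T(v)c(v)\,dv+O(T_0)$, with $c$ independent of $T$. By \eqref{kernel},
\[\langle G_T(v),G_T(v')\rangle\ll\min\big(1,(k\lambda T_0^2|v-v'|)^{-1}\big).\]
The integral of the right side over $Y\le\varsigma v'\le4Y$ is $O(L/\Xi)$. Hence
\[\Big\|\int G_T(v)c(v)\,dv\Big\|^2\ll\frac L\Xi\int|c|^2\ll_\epsilon T_0^{2+\epsilon}.\]
Summing over the $O(L)$ values of $j$ completes the proof.
\end{proof}

\begin{prop}\label{upper}
We have $\|\Sigma(T)-X^{1/4}\Lambda_0(X)\|\ll_\epsilon T_0^{1+\epsilon}$.
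\end{prop}

\begin{proof}
Take $K=\lfloor T_0\rfloor$ in \eqref{vaaler}, and define $S_{-k},M_{-k}$ by complex conjugation. Since $\chi\ge0$,
\[\Sigma=\sum_{\ba,\pm,\varsigma}\Big(\mp\varsigma\sum_{0<|k|\le K}\frac{\vartheta_kS_k}{2\pi ik}+O\Big(T_0L^2+\frac1K\sum_{k=1}^K|S_k|\Big)\Big).\]
By Lemma~\ref{Sk} we may replace $S_k$ by $M_k$. Trivially $M_k\ll k^{1/2}|\Sg_\ba(k)|(T_0L)^{3/2}$, so \eqref{complete} gives
\[\frac1K\sum_{k=1}^K|M_k|+\sum_{k>K}\frac{|M_k|}k\ll_\epsilon T_0^{1+\epsilon}.\]
We may therefore drop the $O$-term, replace $\vartheta_k$ by $1$, and sum over all $k\ne0$. Summing over the two branches produces $\sin(2\pi kw)/(\pi k)$, and summing over $\varsigma$ produces $e(1/8)+e(-1/8)=\sqrt2$. By Lemma~\ref{series}, the result is
\[\frac{24\sqrt3}\pi\sum_{k\ge1}\frac{b(k)}{k^{3/2}}\int_T^\infty\chi(v^2/T^2)\sqrt v\,\sin(2\pi kw(v))\,dv.\]
Removing $\chi$ costs $O(1)$, as one sees from $|\sin x|\le|x|^{1/3}$. The substitution $v=Tt$ then gives $X^{1/4}\Lambda_0(X)$.
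\end{proof}

\begin{lemma}\label{Lambda}
The function $\Lambda_0$ is bounded on $(0,2]$. For $X\ge2$ we have $\Lambda_0(X)=\pi^{3/2}\mathfrak b\sqrt{\log X}+O(1)$ and $X\Lambda_0'(X)\ll\log X$.
\end{lemma}

\begin{proof}
Clearly $\Upsilon(z)\ll z$. Define $\mathsf a$ on $[6,\infty)$ by $\mathsf a(6t-3\log t)=\sqrt t/(6-3/t)$ for $t\ge1$. Then $\mathsf a'$ is bounded, $\mathsf a(x)=\sqrt{x/216}+O(1)$, and
\[\Upsilon(z)=\int_0^{ze^{-6}}\mathsf a(\log(z/x))\,\frac{\sin x}x\,dx.\]
For $z\ge e^6$ this shows that $z\Upsilon'(z)\ll\log z$. Replacing $\mathsf a(\log(z/x))$ by $\mathsf a(\log z)$ changes the integral by $O(1)$: the two differ by $O(|\log x|)$, and on $x\ge1$ we can integrate by parts. So $\Upsilon(z)=\frac\pi2\sqrt{(\log z)/216}+O(1)$. Now sum over $k$, using the convergence of $\sum|b(k)|k^{-3/2}\log2k$.
\end{proof}

\section{A lower bound for the mean square}

Let $\E^*(X)=N^*(X)-12\sigma X^{5/6}-X^{1/3}\Phi_0(X^{1/3})-X^{1/4}\Lambda_0(X)$. By \eqref{partials}, the terms of the Fourier series of $\Sigma$ oscillate in $T$ with frequencies $6T^2k\varsigma h_\pm(u)$. These frequencies cluster at the local minimum $h_0$ of $h_-$, and we will detect that cluster. The next lemma is used to show that the two sides of the minimum do not cancel.

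\begin{lemma}\label{noteven}
Near $u=0$ we have $h_-(u)=\mathfrak h(s(u))$, where $s(0)=0$ and $s'(0)<0$. The function $\mathfrak h$ is analytic, has a nondegenerate minimum at $0$, and is not even.
\end{lemma}

\begin{proof}
We have $h'=s/2-us'$, so Lemma~\ref{hzeros} gives $s(0)=0$ and $s'(0)=-2h''(0)<0$. In fact $s'<0$ on all of $(-u_0,u_1]$. For at the zero of $s'$ nearest to $0$ on either side we would have $us<0$, whereas $us=2uh'\ge0$ there. Also $s\to\infty$ as $u\to-u_0$. So $\mathfrak h$ is real analytic on $[s(u_1),\infty)$. Its derivative vanishes at the negative number $s(u_1)$ but at no positive number. Hence its germ at $0$ is not even.
\end{proof}

\begin{prop}\label{lower}
We have $\|\E^*\|\gg T_0L^{-2}$.
\end{prop}

\begin{proof}
Let $\eta=L^{-4}$ and $I_0=\{u\in(0,u_1):2\eta^2\le h_-(u)-h_0\le3\eta^2\}$. This interval has length and slope $\asymp\eta$. Put
\[\Theta(T)=\sum_{n'\in\Z,\ u'\in I_0}e(f_-(n',T)).\]
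By \eqref{direct}, $\|\Theta\|\ll\eta^{1/2}T_0$. So it suffices to prove that $|\langle\E^*,\Theta\rangle|\gg\eta T_0^2$.

By Proposition~\ref{exact} and Lemma~\ref{Lambda}, $\E^*-\Sigma$ is the sum of a bounded function and a function with supremum and variation $O(T_0^{3/2}L)$. The phases in $\Theta$ have derivative $\asymp T_0^2$, so integration by parts gives $\langle\E^*-\Sigma,\Theta\rangle\ll T_0$.

In $\langle\Sigma,\Theta\rangle$ we insert the Fourier series of $\psi$. It converges boundedly, and to the right value for almost all $T$, since $h\ne0$. The resulting terms of $\Sigma$ are
\[\mp\frac{\varsigma}{2\pi ik}\,\chi(u)\,e\big(k\theta(n)+k\varsigma f_\pm(n,T)\big),\qquad k\ne0.\]
Call such a term \emph{resonant} at $T$ if $\eta^2\le k\varsigma h_\pm(u)-h_0\le4\eta^2$.

\emph{Nonresonant terms.} Paired with a term of $\Theta$, such a term has phase derivative $6T^2(k\varsigma h_\pm(u)-h_-(u'))$. Let $d$ be the least distance from its values $k\varsigma h_\pm(u)$ to $h_-(I_0)$. Then $d\ge\eta^2$. Since $|h|\gg T_0^{-12}$ on the support of $\chi$, all terms with $|k|>T_0^{20}$ are nonresonant and have $d\gg|k|^{1/3}$. By Lemma~\ref{hzeros}, the range of $T$ splits into $O(1)$ intervals on which $h_\pm(u)$ and $h_-(u')$ are monotone. As $h_-(I_0)$ has length $\eta^2$, the function $(k\varsigma h_\pm(u)-h_-(u'))^{-1}$ has supremum and variation $O(1/d)$. So each pair contributes $O(1/(|k|dT_0^3))$. There are $O(T_0^4L^2)$ pairs $(n,n')$, and the total is $O(T_0L^3\eta^{-2})$.

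\emph{Resonant terms away from $0$.} For $k\varsigma=1$ on the $-$ branch, resonance occurs on two intervals $I^-$ and $I^+\supset I_0$, to the left and right of $0$, on which $|u|\asymp\eta$. By Lemma~\ref{hzeros}, each choice of $k$, $\varsigma$ and branch has at most one other resonant interval. It stays away from the endpoint and from the zeros of $h'$. By \eqref{cusp} it has slope $\lambda$ with $|k|\lambda\gg1/L$, and hence length $O(\eta^2L)$. By \eqref{direct}, all these other intervals together give a function of norm $O(\eta L^{3/2}T_0)$. Its inner product with $\Theta$ is $O(\eta^{3/2}L^{3/2}T_0^2)=o(\eta T_0^2)$.

\emph{The interval $I^+$.} By \eqref{kernel}, the pairs $n\ne n'$ contribute $O(T_0L/\eta)$. Pairs $n=n'$ occur only for $a_1=a_2=0$, when $\theta=-a_3/4$. Their total coefficient is
\[\frac1{2\pi i}\sum_{a_3\in\{0,1\}}\sum_{k=\pm1}e(-ka_3/4)=\frac1{\pi i}.\]
So their contribution has absolute value $\asymp\eta T_0^2$.

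\emph{The interval $I^-$.} We use van der Corput's transformation \cite[Lemma~3.6]{GK}: if $-F''\asymp T^{-1}$, $F'''\ll T^{-3}$ and $F^{(4)}\ll T^{-5}$ on an interval of length $O(T^2)$, then
\[\sum_ne(F(n))=\sum_{F'(x)\in\Z}|F''(x)|^{-1/2}e\big(F(x)-xF'(x)-\tfrac18\big)+O(T^{1/2}).\]
Apply this to $\Theta$ and to each of the sums over $I^-$. All these sums have norm $O(T_0)$, so the error terms contribute $O(T_0^{3/2})$ to the inner product. The new terms are indexed by $m=Ts(u)\in\frac1{12}\Z$. Their amplitudes have supremum and variation $O(T_0^{1/2})$, and by \eqref{partials} their phases have derivative $6T^2\mathfrak h(m/T)$.

There are $O(T_0^2)$ pairs $(m,m')$, and for each of them $x=m/T\asymp\eta$ and $x'=m'/T\asymp-\eta$. Let $\iota(x)=-x+\cdots$ be the analytic involution with $\mathfrak h\circ\iota=\mathfrak h$. Then
\[\mathfrak h(x)-\mathfrak h(x')=U(x,x')\,x(x-x')\Big(\frac{m'}m-\frac{\iota(x)}x\Big),\]
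with $U$ analytic and nonzero at the origin. By Lemma~\ref{noteven}, $\iota(x)/x$ is not constant. So for $x\asymp\eta$ it is monotone, with derivative $\gg\eta^r$ in absolute value for some fixed $r$. The last factor is therefore smaller than $T_0^{-3/2}$ in absolute value only for a proportion $T_0^{-3/2}L^{O(1)}$ of the $T$. For the remaining $T$ we integrate by parts. Each pair thus contributes $\ll T_0\cdot T_0^{-3/2}L^{O(1)}$, and the total is $\ll T_0^{3/2}L^{O(1)}$.

Every contribution other than the diagonal on $I^+$ is $o(\eta T_0^2)$, and the proposition follows.
\end{proof}

\section{Conclusion of the proofs}

By \eqref{mob}, the definitions of $\Phi$ and $\Lambda$, and M\"obius inversion, for all $X>0$,
\begin{equation}\label{inversion}
\E(X)=\sum_{d\ge1}\mu(d)\,\E^*(X/d^{12}),\qquad \E^*(X)=\sum_{d\ge1}\E(X/d^{12}).
\end{equation}
These series converge absolutely, because $\E(x)$ and $\E^*(x)$ are $O(x^{1/4})$ for bounded $x$.

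\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{exact} and \ref{pointwise} and Lemma~\ref{Lambda} show that $\E^*(x)\ll x^{1/4}+x^{29/114+\epsilon}$ for all $x>0$. By \eqref{inversion}, $\E(X)\ll X^{29/114+\epsilon}$ for $X\ge2$. The term $X^{1/4}\Lambda(X)$ satisfies the same bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
The function $\Phi$ is real and is given by an absolutely convergent trigonometric series with no constant term. So it is uniformly almost periodic with mean zero, and its upper and lower limits at infinity are its supremum and infimum. It remains to show that $\Phi\ne0$.

Put $z_m=e(-3/8)\sum_\alpha e(m\alpha)$. The coefficient of $e(\kappa x)$ in $\Phi(x)$ is a nonzero multiple of
\[\sum_{d\ge1}\mu(d)d^{-10}\big(\gamma_-z_{d^4}-\gamma_+\overline{z_{d^4}}\big).\]
From \eqref{list} we find $z_1=2\sqrt3\,e(-1/8)$, and always $|z_m|\le12$. So the imaginary part of this sum has absolute value at least $(\gamma_++\gamma_-)\big(\sqrt6-12(\zeta(10)-1)\big)>0$.
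\end{proof}

\begin{proof}[Proof of Theorem~\ref{third}]
The claims about $\mathfrak b$ and $\Lambda$ follow from Lemmas~\ref{series} and \ref{Lambda}. By Propositions~\ref{exact} and \ref{upper}, the root mean square of $\E^*$ on $[x,2x]$ is $O(x^{1/6+\epsilon})$ for all $x>0$, provided that $\epsilon\le1/12$. The first identity in \eqref{inversion} and Minkowski's inequality give the same bound for $\E$.

Suppose that the root mean square of $\E$ were $O(X^\nu)$ for some $\nu<1/6$. We may assume that $\nu>1/12$. The second identity in \eqref{inversion} would then give the same bound for $\E^*$, which contradicts Proposition~\ref{lower}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} A. Barquero-Sanchez and D. Mora-Mora, Counting elliptic curves over $\Q$ with bounded naive height, arXiv:2506.18874.
\bibitem{Bru} A. Brumer, The average rank of elliptic curves I, \emph{Invent. Math.} 109 (1992), 445--472.
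\bibitem{Elk} N. D. Elkies, Rational points near curves and small nonzero $|x^3-y^2|$ via lattice reduction, in \emph{Algorithmic Number Theory (ANTS-IV)}, Springer, 2000, 33--63.
\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.
\bibitem{Hor} R. Hortsch, Counting elliptic curves of bounded Faltings height, \emph{Acta Arith.} 173 (2016), 239--253; arXiv:1505.05112.
\bibitem{Kra} E. Kr\"atzel, \emph{Lattice Points}, Kluwer, 1988.
\bibitem{Now} W. G. Nowak, Fractional part sums and lattice points, \emph{Proc. Edinburgh Math. Soc.} 41 (1998), 497--515.
\bibitem{Ran} B. Randol, A lattice-point problem, \emph{Trans. Amer. Math. Soc.} 121 (1966), 257--268.
\bibitem{RS} O. Robert and P. Sargos, A third derivative test for mean values of exponential sums with application to lattice point problems, \emph{Acta Arith.} 106 (2003), 27--39.
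\bibitem{Sil} J. H. Silverman, Heights and elliptic curves, in \emph{Arithmetic Geometry}, Springer, 1986, 253--265.
\bibitem{Vaa} J. D. Vaaler, Some extremal functions in Fourier analysis, \emph{Bull. Amer. Math. Soc.} 12 (1985), 183--216.
\end{thebibliography}

\end{document}
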